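# A short proof that small $d$-Galvin families exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Håstad, Lagarde and Swernofsky proved by a probabilistic argument that $d$-Galvin families of size $\tilde O(n^2d^9)$ exist whenever $2d\mid n$. We give an explicit family of size at most $4n^2d^2$. The proof is about a page long, treats all $d$ at once, and uses only the discrete intermediate value theorem.

## 1. Introduction

A set $S$ is *balanced on* $A$ if $|S\cap A|=|S|/2$. Let $2d\mid n$. A family $\mathcal F\subseteq\binom{[n]}{n/d}$ is *$d$-Galvin* if, for every $A\in\binom{[n]}{n/2}$, the set $[n]$ can be partitioned into $d$ members of $\mathcal F$, each balanced on $A$.

**Previous results.** Up to adding complements, the case $d=2$ is a classical problem of Galvin. There, sliding an interval of length $n/2$ gives a family of linear size. Linear size is necessary when $n/4$ is odd, by Frankl and Rödl [4] and, in sharp form, by Enomoto, Frankl, Ito and Nomura [2].

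Håstad, Lagarde and Swernofsky [5] introduced the general notion. Their main theorem gives a $d$-Galvin family of size $\tilde O(n^2d^9)$ whenever $2d\mid n$. (They write $\tilde\Theta$. The content is the upper bound, since adding sets preserves the property.) They also prove a lower bound of $d^2/2$ for $d\ge2$, and they ask for a derandomization and for a better upper bound.

Their proof samples random halves of blocks. It bounds the imbalance of the blocks by Hoeffding's inequality, estimates hypergeometric point probabilities, and amplifies the success probability with $n$ random permutations. A second, recursive construction, with adjustments for divisibility, is needed when $d\ge n/(\ln n)^3$. I know of no other proof of their bound and no earlier improvement of it.

The balanced-chain set systems of Fabris, Limaye, Srinivasan and Yehudayoff [3] are related. Suppose a system of $s$ sets contains, for every $A$, a maximal chain whose members of even size are balanced on $A$. Taking differences then gives a $d$-Galvin family of size at most $s^2$. The preprint [6] announces such systems with $s=n^{O(1)}$, which does not by itself give the bound of [5]. None of these results is used below.

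**What is new.** Put $k=n/(2d)$ and arrange $[n]$ in a grid with $2d$ rows and $k$ columns. A *line* is a set with exactly one cell in each column. A *jump* of a line is a pair of consecutive columns in which its cells lie in different rows. Thus the lines with no jump are the rows.

**Theorem 1.** *Let $2d\mid n$, and let $\mathcal F$ consist of all unions of two disjoint lines that have at most two jumps in total. Then $\mathcal F$ is $d$-Galvin and $|\mathcal F|\le 4n^2d^2$.*

This implies the main theorem of [5] for all $n$ and $d$. It also makes the family explicit, replaces $d^9$ by $d^2$, and removes the logarithmic factors. The proof has no probability, no asymptotic estimates and no case distinction on the size of $d$.

**Sources of the ideas.** From [5] we keep the plan of taking blocks in an order that depends on $A$ and passing the unused piece of a block on to the next part. The intermediate value step is the classical one for $d=2$. The main new ingredient is to sweep across the columns and, at each cut, use the row whose remaining piece is heaviest. This is inspired by the moving-knife procedure of Dubins and Spanier [1].

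## 2. Proof of Theorem 1

Every member of $\mathcal F$ has $2k=n/d$ elements. Write $r=2d$. At most $r^2k$ lines have at most one jump, and at most $r^3k^2/2$ have exactly two. A member of $\mathcal F$ is the union of two lines of the first kind, or of a row and a line of the second kind. Hence
$$|\mathcal F|\le \tfrac12(r^2k)^2+r\cdot\tfrac12r^3k^2=r^4k^2=4n^2d^2 .$$

Now fix $A\in\binom{[n]}{n/2}$ and define the *weight* $w(S)=|S\cap A|-|S\setminus A|$. The balanced sets are those of weight $0$, and $w([n])=0$. For a line $L$ and $0\le t\le k$, let $L_{\le t}$ be its part in the first $t$ columns and $L_{>t}$ the rest.

A *pool* is a collection, possibly empty, of pairwise disjoint lines such that

* **(P1)** the lines have at most one jump in total, and
* **(P2)** the sums $w(Y)+w(Z)$, over distinct lines $Y,Z$ of the collection, are all $\le0$ or all $\ge0$.

We add the rows to a pool one at a time, removing balanced sets whenever (P2) fails.

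**Lemma 2.** *Let $\mathcal P$ be a pool, let $X$ be a row disjoint from its lines, and put $M=|w(X)|$. Suppose $|w(Y)|\le M$ for all $Y\in\mathcal P$. Then $X\cup\bigcup\mathcal P$ can be partitioned into balanced members of $\mathcal F$ and the lines of a pool $\mathcal P'$, with $|w(Y)|\le M$ for all $Y\in\mathcal P'$.*

*Proof.* Replacing $A$ by its complement if necessary, assume that
$$w(Y)+w(Z)\le0\qquad\text{for all distinct }Y,Z\in\mathcal P.\tag{1}$$
We work in rounds. Each round outputs a balanced set and deletes two lines from $\mathcal P$, so (1) remains true. The cells that are neither output nor covered by $\mathcal P$ form a line $L$. We maintain an index $t$ such that

* **(a)** $L=R_{\le t}\cup X_{>t}$ for some row $R$;
* **(b)** $|w(L)|\le M$;
* **(c)** $w(Z)+w(L_{\le t})+w(Y_{>t})\le0$ for all distinct $Y,Z\in\mathcal P$.

Initially $L=X$ and $t=0$, and (c) is just (1). If a line of $\mathcal P$ has a jump, the first round will delete it. So $\mathcal P\cup\{L\}$ always satisfies (P1). As soon as it satisfies (P2), we stop and take it as $\mathcal P'$. Until then we have $|\mathcal P|\ge2$ and, by (1), some $Z\in\mathcal P$ has $w(Z)+w(L)>0$. A round has three steps.

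*Step 1: choose $Z\in\mathcal P$ such that $w(Z)+w(L)\ge0$ and all other lines of $\mathcal P$ are rows.* In the first round $L=X$, and the positive sum above forces $w(X)=M$. Hence every $Z\in\mathcal P$ satisfies $w(Z)+w(L)\ge 0$, and we take the line with a jump if there is one. In later rounds all lines of $\mathcal P$ are rows, so the choice is again possible.

*Step 2: cut.* For $t\le s\le k$ put
$$g(s)=w(Z)+w(L_{\le s})+\max_{Y\in\mathcal P\setminus\{Z\}}w(Y_{>s}).$$
Each set $Z\cup L_{\le s}\cup Y_{>s}$ has $2k$ cells, and one cell is exchanged when $s$ increases by $1$. So $g$ takes even values and changes by at most $2$ in each step. We have $g(t)\le0$ by (c), and $g(k)=w(Z)+w(L)\ge0$. Hence $g(s)=0$ for some $s\ge t$. Fix such an $s$ and a row $Y$ attaining the maximum, and output the balanced set
$$Z\cup(L_{\le s}\cup Y_{>s}).$$
In the first round, each of these two lines has at most one jump. In later rounds, $Z$ has none and the other line has at most two, by (a). So the set belongs to $\mathcal F$.

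*Step 3: delete $Y$ and $Z$ from $\mathcal P$, and replace $(L,t)$ by $(L',s)$, where $L'=Y_{\le s}\cup L_{>s}$.* Property (a) persists because $Y$ is a row and $s\ge t$. Since the output set has weight $0$,
$$w(L')=w(L)+w(Y)+w(Z).$$
This is at least $w(Y)$ by Step 1 and at most $w(L)$ by (1), which gives (b). Finally, let $Y',Z'$ be distinct lines remaining in $\mathcal P$. The choice of $Y$ gives $w(Y'_{>s})\le w(Y_{>s})$, so by (1)
$$w(Z')+w(Y_{\le s})+w(Y'_{>s})\le w(Z')+w(Y)\le0 .$$
This is (c). Since $\mathcal P$ shrinks in every round, the process stops. ∎

To finish the proof of Theorem 1, start with the empty pool and apply Lemma 2 to the $2d$ rows $X$ in nondecreasing order of $|w(X)|$. This order ensures that the hypothesis on the weights holds each time. We obtain a partition of $[n]$ into balanced members of $\mathcal F$ and the lines of a pool.

These lines have total weight $0$, and their number is even because $2k\mid n$. Pair them arbitrarily. The weights of the pairs add up to $0$, and by (P2) they are all $\le0$ or all $\ge0$. So every pair is balanced. By (P1), the union of each pair belongs to $\mathcal F$. Thus $[n]$ is partitioned into balanced members of $\mathcal F$, and there are $d$ of them since each has size $n/d$. ∎

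**Example.** Take $n=30$ and $d=3$, with $A$ marked by plus signs.

```
          A             parts
R1    + + - - -       3 3 3 3 2
R2    - - - + +       2 1 1 1 1
R3    + - + - -       3 3 3 3 3
R4    - + - + -       2 2 2 2 2
R5    - - + - +       1 1 1 1 1
X     + + + + +       1 2 2 2 3
```

The rows $R_1,\dots,R_5$ have weight $-1$ and form a pool. Adding $X$ takes two rounds, with $(Z,Y,s)=(R_5,R_2,1)$ and $(R_4,R_1,4)$. These output parts 1 and 2. The two lines of the final pool form part 3.

## 3. Dropping the divisibility condition

The authors of [5] also sketch a version for arbitrary $d\le n$ by modifying their construction. That version follows directly from Theorem 1. As in their definition, parts may be empty when $n<2d$.

**Corollary 3.** *Let $1\le d\le n$ and $\kappa=n/(2d)$. There is an explicit family of at most $8n^3d^4$ subsets of $[n]$ that contains, for every $A\in\binom{[n]}{\lceil n/2\rceil}$, a partition $S_1,\dots,S_d$ of $[n]$ such that*

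* *$|S_i|\in\{2\lfloor\kappa\rfloor,2\lceil\kappa\rceil\}$ and $w(S_i)=0$ for $i<d$;*
* *$2\lfloor\kappa\rfloor\le|S_d|\le2\lceil\kappa\rceil$ and $w(S_d)\in\{0,1\}$.*

*Proof.* Write $n=2dq+e$ with $0\le e<2d$. By Theorem 1 we may assume $e>0$. For each cyclic interval $I\subseteq[n]$ of length $e$, let $\mathcal F_I$ be the family of Theorem 1 on the ground set $[n]\setminus I$, or $\{\emptyset\}$ if $q=0$. Take all sets $S\cup T$ with $S\in\mathcal F_I$, $T\subseteq I$ and $|T|\le2$. There are at most $n\cdot4n^2d^2\cdot2d^2$ of them.

Given $A$, let $\varepsilon=w([n])\in\{0,1\}$, so that $\varepsilon\equiv e\pmod 2$. The weights of the $n$ cyclic intervals have the parity of $\varepsilon$, and their mean $\varepsilon e/n$ lies in $(\varepsilon-2,\varepsilon]$. So one of these weights is at most $\varepsilon$ and one is at least $\varepsilon$. Consecutive weights differ by at most $2$, so some $I$ has $w(I)=\varepsilon$.

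Then $[n]\setminus I$ has weight $0$ and splits into $d$ balanced members of $\mathcal F_I$, each of size $2q$. Split $I$ into $\lfloor e/2\rfloor\le d-1$ balanced pairs and, if $\varepsilon=1$, one further element of $A$. Add the pairs to distinct parts among the first $d-1$, and add the further element, if any, to the last part. ∎

## References

1. L. E. Dubins and E. H. Spanier, How to cut a cake fairly, *Amer. Math. Monthly* 68 (1961), 1–17.
2. H. Enomoto, P. Frankl, N. Ito and K. Nomura, Codes with given distances, *Graphs Combin.* 3 (1987), 25–38.
3. T. B. Fabris, N. Limaye, S. Srinivasan and A. Yehudayoff, Multilinear algebraic branching programs and the min-partition rank method, *CCC 2026*, LIPIcs 383, Article 22; also ECCC TR26-001.
4. P. Frankl and V. Rödl, Forbidden intersections, *Trans. Amer. Math. Soc.* 300 (1987), 259–286.
5. J. Håstad, G. Lagarde and J. Swernofsky, $d$-Galvin families, *Electron. J. Combin.* 27(1) (2020), P1.36; arXiv:1901.02652.
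6. D. Kush, An unconditional barrier for proving multilinear algebraic branching program lower bounds, preprint, arXiv:2604.00746 (2026).
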